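\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal speed of convergence of root-finding algorithms]{Critical points and the optimal speed of convergence of root-finding algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a zero of an analytic function can be approximated by an algorithm with unlimited memory which evaluates, at each step, one continuous linear functional of its choice. For almost every entire function the error after $n$ steps is at least $\exp(-C2^n)$, even if the algorithm is randomized. If a stationary point is sought from function values alone, the bound becomes $\exp(-C\varphi^n)$, where $\varphi$ is the golden ratio. Both bases are optimal. We also extend the Kung--Traub bound, recently proved by Colbrook, to arbitrary linear information and to almost every polynomial. In particular, we prove a conjecture of Wo\'zniakowski from 1976.
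\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm never sees the whole of the equation $f=0$. It obtains a few numbers attached to $f$, decides from them what to compute next, and proposes an approximation of a solution. The systematic study of the limits that this lack of information puts on the speed of convergence goes back to Traub \cite{Tra64}. Newton's method doubles the number of correct digits with two evaluations, while Halley's and Traub's methods triple it with three. The secant method, which remembers an old value, multiplies it by $\varphi=(1+\sqrt5)/2$ with a single new evaluation. The basic question is how large the factor gained per evaluation can be.

The answer might depend on what is evaluated and on what is remembered, so we fix a framework that restricts neither. Let $\K$ be $\mathbb R$ or $\mathbb C$. We denote by $\E$ the space of entire functions with Taylor coefficients in $\K$, with the topology of locally uniform convergence, and by $\Pol_d\subset\E$ the polynomials of degree at most $d$. A {\it functional} is a continuous linear map $L:\E\to\K$. Values of $f$, values of its derivatives and integrals of $f$ are examples (integrals are used in \cite{Kac76}). An {\it algorithm} is a sequence of rules which produce, for $n\geq0$, an approximation $x_n\in\K$ and a functional $L_{n+1}$ from the data collected so far:
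$$
x_n=x_n(y_1,\ldots,y_n),\qquad L_{n+1}=L_{n+1}(y_1,\ldots,y_n),\qquad y_{n+1}=L_{n+1}f .
$$
Unless otherwise stated, the rules are Borel maps, a functional being identified with the sequence $(L(z^k))_{k\ge0}$. Formulas that are undefined for some data are completed by a default value. The algorithm is {\it randomized} if the rules also depend on a random parameter, in a standard Borel space, chosen independently of $f$. Random starting points are an example.

Any given function can be solved by a lucky guess, so lower bounds must allow exceptions. Let $\xi_0,\xi_1,\ldots$ be independent standard Gaussian variables in $\K$. We say that a property holds for {\it almost every} $f\in\E$ if, for every $f_0\in\E$, it holds with probability one for
\begin{equation}\label{eq:gauss}
f(z)=f_0(z)+\sum_{k\geq0}\xi_k\frac{z^k}{k!}.
\end{equation}
This is a form of prevalence in the sense of \cite{HSY92}.

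The best understood algorithms are the {\it methods without memory using $n$ evaluations}. Such a method assigns an algorithm to each starting point $x\in\K$, stops it after $n$ evaluations, and iterates the resulting map $F_f(x):=x_n$. It has {\it order} at least $s$ if $F_f(x)-\alpha=O(|x-\alpha|^s)$ as $x\to\alpha$, for every $f$ and every simple zero $\alpha\in\K$ of $f$. Kung and Traub \cite{KT74} constructed methods of order $2^{n-1}$ and conjectured that evaluations of $f$ and its derivatives cannot give more. After partial results (see \cite{Woz76,Was81}), their conjecture has recently been proved by Colbrook \cite{Col26}; see also Castro Mar\'in \cite{Cas26a,Cas26b}, the second of which deals with systems. Wo\'zniakowski \cite{Woz76} made the stronger conjecture that $2^{n-1}$ is also the maximal order for the equation $f^{(m)}=0$, for every $m$. There the method may evaluate $f,\ldots,f^{(m-1)}$, which are integrals of the function whose zero is sought. The case $m=1$ is one-dimensional optimization.

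The Kung--Traub bound concerns the worst function and the limit $x\to\alpha$ with $n$ fixed. It does not describe a single run as $n\to\infty$. For that problem the classical result is due to Brent, Winograd and Wolfe \cite{BWW73}: a locally convergent scheme with unlimited memory which evaluates $f,f',\ldots,f^{(d)}$ at one point per step has, in the worst case, order at most $d+2$. Average-case bounds for classes of finite smoothness were obtained in \cite{NRW95}. For minimization from function values alone, parabolic interpolation has order $1.32\ldots$ (see \cite{Bre73}), and Tamir \cite{Tam76} showed that the orders of the interpolation methods of higher degree tend to $\varphi$. We know of no earlier proof that $\varphi$ cannot be exceeded.

We prove three theorems. The first one answers the basic question for all algorithms in our framework.

\begin{thmA}
Consider any algorithm and let $m\geq0$. For almost every $f\in\E$ and every zero $\alpha\in\K$ of $f^{(m)}$ there is $C>0$ such that
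$$
|x_n-\alpha|\geq\exp(-C\,2^n)\qquad\text{for all } n\geq0.
$$
If the algorithm is randomized then, for almost every $f$, the same holds with probability one.
\end{thmA}

\begin{thmB}
Let $F$ be a method without memory using $n\geq1$ evaluations of arbitrary functionals.
\begin{itemize}
\item[(a)] Assume that the rules are Borel functions of $x$ and of the data, and let $d\geq n$. Then, for Lebesgue almost every $p\in\Pol_d$ and every root $\alpha\in\K$ of $p$,
$$
\limsup_{x\to\alpha}\frac{|F_p(x)-\alpha|}{|x-\alpha|^{2^{n-1}}}>0 .
$$
\item[(b)] Make no measurability assumption on the rules. Then, arbitrarily close to any function of $\E$ with a simple zero in $\K$, there is $f\in\E$ with a simple zero $\alpha\in\K$ such that
$$
\limsup_{x\to\alpha}\frac{|F_f(x)-\alpha|}{|x-\alpha|^{s}}=\infty\qquad\text{for every } s>2^{n-1}.
$$
\item[(c)] Wo\'zniakowski's conjecture holds: for every $m\ge0$, the maximal order of a method without memory for $f^{(m)}=0$ using $n$ evaluations of $f$ and its derivatives is $2^{n-1}$.
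\end{itemize}
\end{thmB}

\begin{thmC}
Consider any algorithm which only uses function values, $L_nf=f(z_n)$ with $z_n\in\K$. For almost every $f\in\E$ and every zero $\alpha\in\K$ of $f'$ there is $C>0$ such that
$$
|x_n-\alpha|\geq\exp(-C\,\varphi^n)\qquad\text{for all } n\geq0.
$$
If the algorithm is randomized then, for almost every $f$, the same holds with probability one.
\end{thmC}

By Theorem A, an error $\varepsilon$ requires at least $\log_2\log(1/\varepsilon)-O(1)$ evaluations, and a method with memory making $n$ evaluations per step has $R$-order at most $2^n$. The bases in Theorems A and C cannot be lowered, since the orders of the interpolation methods tend to $2$ and to $\varphi$, respectively \cite{Tra64,BWW73,Tam76}. In Theorem B(a) the condition $d\geq n$ is necessary, because $n$ values determine an element of $\Pol_{n-1}$. The exceptional set is necessary too. Canela, Garijo and Jarque \cite[Lemmas 3.1 and 4.1]{CGJ25} show that Halley's and Traub's maps for $z(z^d-1)$, for which $n=3$, have local degrees $d+1$ and $2d+1$ at the origin.

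Our proofs resemble the scheme by which \cite{CGJ25} controls the immediate basin of that root under Halley's map. One counts the critical points, shows that the free ones stay out of a domain around the root, and then uses the normal form available on such a domain. We work with the space of polynomials that the algorithm has not yet been able to tell from zero. The critical points of this space are the zeros of a Wronskian, and Frobenius' factorization takes the place of the B\"ottcher coordinate.

The use of Wronskians in an adversary argument for the Kung--Traub problem is due to Colbrook \cite{Col26}, which is the closest earlier work. Theorem B(b) should be read as an extension of his theorem to arbitrary functionals. For Theorems A and B(a) we replace the adversary by a probabilistic estimate, and for Theorem A we also need bounds that are uniform in $n$. Theorem C requires a different argument, because well-placed nodes can produce cancellations in the derivative.

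Section \ref{section:prelim} contains the estimates on critical points and on random functions. Theorems A, B and C are proved in Sections \ref{section:A}, \ref{section:B} and \ref{section:C}, respectively.

\section{Preliminaries}\label{section:prelim}

We write $D(\alpha,r)$ for the open disc in $\mathbb C$ of centre $\alpha$ and radius $r$. The {\it Wronskian} of $g_1,\ldots,g_k$ is $W(g_1,\ldots,g_k)=\det\big(g_j^{(i-1)}\big)_{i,j=1}^k$. If $g_1,\ldots,g_k\in\Pol_d$ are linearly independent, it is a non-zero polynomial of degree at most $kd$. Its zeros depend only on the span $V$ of the $g_j$, and we call them the {\it critical points} of $V$. For two coprime polynomials they are the finite critical points of the rational map $g_2/g_1$. If $V$ carries an inner product, $W_V$ denotes the Wronskian of an orthonormal basis. Its modulus does not depend on the basis.

The first lemma rests on Frobenius' factorization of a differential operator (see \cite{Pol22}). It is an archimedean counterpart of an estimate of Dwork and Robba \cite{DR80}.

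\begin{lemma}[\bf Discs without critical points]\label{lem:disc}
Let $1\leq k\leq d$ and let $g_1,\ldots,g_k\in\Pol_d$. Assume that none of the polynomials $W_j:=W(g_1,\ldots,g_j)$, $1\le j\le k$, vanishes in $D(\alpha,2\delta)$. Then, for every polynomial $u$,
$$
|W(g_1,\ldots,g_k,u)(\alpha)|\leq\left(\frac{3d^2}{\delta}\right)^{k}|W_k(\alpha)|\max_{|z-\alpha|\leq\delta}|u(z)|.
$$
\end{lemma}

\begin{proof}
Set $W_0=1$, $R_0u=u$ and $R_ju=W(g_1,\ldots,g_j,u)/W_j$. On $D(\alpha,2\delta)$, the operator $R_j$ is the only monic linear differential operator of order $j$ that annihilates $g_1,\ldots,g_j$. Since $R_{j-1}g_j=W_j/W_{j-1}$, uniqueness gives
$$
R_ju=(R_{j-1}u)'-\left(\frac{W_j'}{W_j}-\frac{W_{j-1}'}{W_{j-1}}\right)R_{j-1}u .
$$
Each $W_j$ has at most $d^2$ zeros, so $|W_j'/W_j|\leq d^2/\delta$ for $|z-\alpha|\leq\delta$. Let $B_j$ be the maximum of $|R_ju|$ on $|z-\alpha|\leq\delta(1-j/k)$. By Cauchy's estimate,
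$$
B_j\leq\frac{k+2d^2}{\delta}B_{j-1}\leq\frac{3d^2}{\delta}B_{j-1}.
$$
As $B_k=|R_ku(\alpha)|$, the lemma follows.
\end{proof}

Let $H$ be a finite-dimensional space of polynomials over $\K$ with an inner product, and let $m\geq0$. Along a run of an algorithm we define
\begin{equation}\label{eq:sigma}
H_i=\{g\in H\ |\ L_1g=\cdots=L_ig=0\},\qquad \sigma_i(z)=\max\{|g^{(m)}(z)|\ :\ g\in H_i,\ \|g\|\leq1\}.
\end{equation}
Adding an element of $H_i$ to $f$ does not change $y_1,\ldots,y_i$. Thus $\sigma_i(z)$ measures the uncertainty left in $f^{(m)}(z)$ after $i$ evaluations. The next lemma says that no point computed from these evaluations is likely to be much closer than $\sigma_i$ to a zero. The conditional law used in its proof is standard in average-case complexity \cite{TWW88}.

\begin{lemma}[\bf Zeros avoid predictable points]\label{lem:avoid}
Let $f=f_0+G$, where $f_0\in\E$ and $G$ is a standard Gaussian vector in $H$. Let $\zeta\in\mathbb C$ be a Borel function of $y_1,\ldots,y_i$ and let $0<t\leq1$. Outside an event of probability at most $t$ the following holds. If $\alpha\in\K$ is a zero of $f^{(m)}$, and $A>0$ bounds $|f^{(m+1)}|$, $|g^{(m)}|$ and $|g^{(m+1)}|$ on $D(\alpha,1)$ for all $g$ in the unit ball of $H$, then
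$$
|\alpha-\zeta|\geq\frac{t}{2A}\,\sigma_i(\alpha).
$$
\end{lemma}

\begin{proof}
Let $G_i$ be the orthogonal projection of $G$ onto $H_i$. We claim that $G-G_i$ is determined by $y_1,\ldots,y_i$ and that, conditionally on these data, $G_i$ is standard Gaussian in $H_i$. This is clear for $i=0$. Assume it for $i$ and condition on $y_1,\ldots,y_i$. Then $L_{i+1}$ is fixed, and $y_{i+1}$ differs from $L_{i+1}G_i$ by a known constant. If $L_{i+1}$ vanishes on $H_i$, nothing changes. Otherwise, knowing $y_{i+1}$ amounts to knowing the component of $G_i$ orthogonal to $H_{i+1}$, which is independent of the component in $H_{i+1}$. This proves the claim.

If $\K=\mathbb R$ we replace $\zeta$ by its real part, which does not increase $|\alpha-\zeta|$. So we may assume $\zeta\in\K$. By the claim, $f^{(m)}(\zeta)$ is conditionally Gaussian in $\K$ with standard deviation $\sigma_i(\zeta)$. Hence the event $|f^{(m)}(\zeta)|<t\sigma_i(\zeta)$ has probability at most $t$. Outside this event, if $|\alpha-\zeta|<1$ then
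$$
A|\alpha-\zeta|\geq|f^{(m)}(\zeta)|\geq t\sigma_i(\zeta)\geq t\sigma_i(\alpha)-A|\alpha-\zeta|,
$$
which is the desired inequality. If $|\alpha-\zeta|\geq1$, it holds because $\sigma_i(\alpha)\leq A$.
\end{proof}

In Sections \ref{section:A} and \ref{section:C} we use the norm $\|g\|^2=\sum_k|g^{(k)}(0)|^2$, for which the monomials $z^k/k!$ are orthonormal. It satisfies
\begin{equation}\label{eq:norm}
|g^{(j)}(z)|\leq e^{|z|}\|g\|\quad(j\geq0)\qquad\text{and}\qquad|W_{\Pol_n}|\equiv1 .
\end{equation}
We write $\sigma_{i,n}$ for the function $\sigma_i$ in \eqref{eq:sigma} when $H=\Pol_n$ with this norm.

\begin{corollary}\label{cor:avoid}
For $0\leq i\leq n$, let $Z_{i,n}\subset\mathbb C$ be a list of at most $(n+2)^3$ points which is a Borel function of $y_1,\ldots,y_i$. For almost every $f\in\E$ and every zero $\alpha\in\K$ of $f^{(m)}$ there is $0<\tau\leq e^{-|\alpha|-1}$ such that
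$$
\dist(\alpha,Z_{i,n})\geq2\tau(n+2)^{-6}\sigma_{i,n}(\alpha)\qquad\text{for all } 0\leq i\leq n .
$$
\end{corollary}

\begin{proof}
Let $f$ be as in \eqref{eq:gauss} and let $0<\theta<1$. For each $n$ we condition on the $\xi_k$ with $k>n$ and apply Lemma \ref{lem:avoid}, with $H=\Pol_n$ and $t=\theta(n+2)^{-6}$, to every point of every $Z_{i,n}$. The exceptional events have total probability at most $\theta\sum_{n\geq0}(n+2)^{-2}<\theta$. Outside them the statement holds with $\tau=\theta/(4A)$, where $A$ is the larger of $e^{|\alpha|+1}$ and $\sup_{D(\alpha,1)}|f^{(m+1)}|$. Since $\theta$ is arbitrary, it holds with probability one.
\end{proof}

The number $2$ in Theorems A and B comes from the following recurrence.

\begin{lemma}\label{lem:recurrence}
If real numbers satisfy $s_j\leq b_j+\sum_{i<j}(j-1-i)s_i$ for $0\leq j\leq n$, then
$$
s_n\leq b_n+\sum_{i=0}^{n-2}2^{n-2-i}b_i .
$$
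\end{lemma}

\begin{proof}
The coefficients are non-negative, so it is enough to treat the case of equality. The generating series then satisfy $s(X)=b(X)+X^2(1-X)^{-2}s(X)$, that is, $s(X)=\big(1+X^2/(1-2X)\big)b(X)$.
\end{proof}

\section{Proof of Theorem A}\label{section:A}

We first describe the critical points attached to a run of an algorithm. Let $n\geq1$ and let $V\subset\Pol_d$ be a space of dimension $n+1$ with an inner product. In particular, $n\leq d$. Set $V_0=V$. For $0\leq i<n$, let $V_{i+1}=V_i\cap\ker L_{i+1}$ if $L_{i+1}$ does not vanish on $V_i$, and let $V_{i+1}$ be some hyperplane of $V_i$ otherwise. Choose an orthonormal basis $g_1,\ldots,g_{n-i}$ of $V_{i+1}$ and define
$$
Z_i(V)=\{z\in\mathbb C\ |\ W(g_1,\ldots,g_j)(z)=0\text{ for some } 1\leq j\leq n-i\}.
$$
This set has at most $d^3$ points. We make all choices by fixed rules (Gaussian elimination, Gram--Schmidt, lexicographic ordering of the zeros), so that $Z_i(V)$ is a Borel function of $L_1,\ldots,L_{i+1}$. It is therefore determined by $y_1,\ldots,y_i$. In other words, the critical points created by an evaluation are fixed {\it before} its result is known.

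\begin{proposition}\label{prop:core}
Let $\alpha\in\mathbb C$, $A\geq1$, $0<\tau\leq1/A$ and $\rho_0,\ldots,\rho_{n-1}\in(0,A]$. Assume that for all $0\leq i<n$ and all $g\in V$ with $\|g\|\leq1$ we have:
\begin{itemize}
\item[(a)] $|g'|\leq A$ on $D(\alpha,1)$,
\item[(b)] $|g(\alpha)|\leq\rho_i$ whenever $L_1g=\cdots=L_ig=0$,
\item[(c)] $\dist(\alpha,Z_i(V))\geq2\tau\rho_i$.
\end{itemize}
Then there is a unit vector $g\in V$ with $L_1g=\cdots=L_ng=0$ and
$$
|g(\alpha)|\geq2^{-n}\left(\frac{\tau}{3d^2}\right)^{n(n+1)/2}|W_V(\alpha)|\prod_{i=0}^{n-1}\rho_i^{\,n-1-i}.
$$
\end{proposition}

\begin{proof}
Fix $i<n$, set $\delta=\tau\rho_i\leq1$, and let $u$ be a unit vector of $V_i$ orthogonal to $V_{i+1}$. By (a) and (b), $|u(z)|\leq\rho_i+A\delta\leq2\rho_i$ for $|z-\alpha|\leq\delta$. By (c), Lemma \ref{lem:disc} applies to the chosen basis of $V_{i+1}$, with $k=n-i$. This basis and $u$ form an orthonormal basis of $V_i$, so
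$$
|W_{V_{i+1}}(\alpha)|\geq\frac12\left(\frac{\tau}{3d^2}\right)^{n-i}\rho_i^{\,n-1-i}\,|W_{V_i}(\alpha)|.
$$
We combine these inequalities for $i=0,\ldots,n-1$. The space $V_n$ is spanned by a unit vector $g$ annihilated by $L_1,\ldots,L_n$, and $|W_{V_n}|=|g|$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume first that $m=0$ and that the algorithm is deterministic. We apply Corollary \ref{cor:avoid} with $Z_{i,n}=Z_i(\Pol_n)$ for $i<n$ and $Z_{n,n}=\{x_n\}$. Fix $f$, $\alpha$ and $\tau$ as in its conclusion, and set $r_n=\sigma_{n,n}(\alpha)$. Then $r_0=1$, and $\sigma_{i,n}(\alpha)\geq r_i$ because $\Pol_i\subset\Pol_n$.

Let $n\geq1$ and assume that $r_i>0$ for $i<n$. By \eqref{eq:norm}, Proposition \ref{prop:core} applies with $V=\Pol_n$, $d=n$, $A=e^{|\alpha|+1}$, $\rho_i=\sigma_{i,n}(\alpha)$, and $\tau(n+2)^{-6}$ in place of $\tau$. It yields
$$
r_n\geq2^{-n}\left(\frac{\tau}{3(n+2)^8}\right)^{n(n+1)/2}\ \prod_{i=0}^{n-1}r_i^{\,n-1-i}>0 .
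$$
Hence all $r_n$ are positive, and $s_n=-\log r_n$ satisfies the hypothesis of Lemma \ref{lem:recurrence} with $b_n=C_1(n+2)^3$, where $C_1$ depends only on $\tau$. Since $\sum_i2^{-i}b_i$ converges, $s_n\leq C_22^n$. Therefore,
$$
|x_n-\alpha|\geq2\tau(n+2)^{-6}r_n\geq\exp(-C\,2^n)\qquad\text{for all } n\geq0 .
$$

Now let $m\geq1$, and let $I$ denote integration from $0$. Conditionally on $\xi_0,\ldots,\xi_{m-1}$ we have $f=q+I^mg$, where $q$ is a fixed polynomial and $g=f^{(m)}$ is again of the form \eqref{eq:gauss}. Since $L_nf=L_nq+(L_n\circ I^m)g$, the algorithm is an algorithm for $g$, and the previous case applies.

Finally, a randomized algorithm is deterministic for each value $\omega$ of its parameter. The pairs $(f,\omega)$ for which the conclusion fails form the projection of a Borel set of triples $(f,\omega,\alpha)$, and hence a measurable set. Fubini's theorem completes the proof.
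\end{proof}

\section{Proof of Theorem B}\label{section:B}

Throughout this section $n$ is fixed, $P=2^{n-1}$, and we use \eqref{eq:sigma} with $m=0$. To express that the starting point $x$ lies within distance about $h$ of the zero, we shall choose an inner product for which the Wronskians have size $h$.

Let $H\subset\Pol_d$ carry an inner product and let $U_0\subset\cdots\subset U_n\subset H$ be subspaces with $\dim U_j=j+1$. For the run of the method on $f$ from $x$ we set
$$
Y_i=\{x\}\cup\bigcup_{i<j\leq n}Z_i(U_j)\quad(0\leq i<n),\qquad Y_n=\{F_f(x)\}.
$$
Each $Y_i$ has at most $q:=nd^3+1$ points and is determined by $x$ and $y_1,\ldots,y_i$.

\begin{lemma}\label{lem:order}
Let $\alpha\in\K$, $h>0$, $A\geq1$ and $0<\tau\leq1/A$. Assume that $|g|,|g'|\leq A$ on $D(\alpha,1)$ for all $g$ in the unit ball of $H$, and that
$$
|W_{U_i}(\alpha)|\geq h/2,\qquad\dist(\alpha,Y_i)\geq2\tau\sigma_i(\alpha)\qquad(0\leq i\leq n).
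$$
Then $\sigma_n(\alpha)>0$ and $|F_f(x)-\alpha|\geq c\,h^P$, where $c>0$ depends only on $n$, $d$ and $\tau$.
\end{lemma}

\begin{proof}
Let $\gamma=2^{-n-1}\big(\tau/(3d^2)\big)^{n(n+1)/2}$. We have $\sigma_0(\alpha)\geq|W_{U_0}(\alpha)|\geq\gamma h$. For $j=1,\ldots,n$ in turn, Proposition \ref{prop:core} with $V=U_j$ and $\rho_i=\sigma_i(\alpha)$ gives
$$
\sigma_j(\alpha)\geq\gamma h\prod_{i<j}\sigma_i(\alpha)^{j-1-i}>0.
$$
Lemma \ref{lem:recurrence}, with $b_j=-\log(\gamma h)$, shows that $\sigma_n(\alpha)\geq(\gamma h)^P$. We take $c=2\tau\gamma^P$.
\end{proof}

\begin{proof}[Proof of Theorem B(a)]
To $(\alpha,a)\in\K\times\K^d$ with $a_1\neq0$ we associate the polynomial $p(z)=\sum_{k=1}^da_k(z-\alpha)^k/k!$. Let $B$ be the Borel set of triples $(\alpha,a,u)\in\K^{d+2}$, with $a_1\ne0$, such that
\begin{equation}\label{eq:toofast}
h^{-P}|F_p(\alpha+hu)-\alpha|\to0\qquad\text{as } h=1/j\to0,\ j\in\mathbb N .
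\end{equation}
It suffices to show that $B$ is a null set. Indeed, by Fubini's theorem the upper limit in the statement is then positive for almost every $(\alpha,a)$. The polynomial map $(\alpha,a)\mapsto p$ sends null sets to null sets, and almost every $p$ has only simple roots.

Suppose that $B$ has positive measure. By Egorov's theorem, \eqref{eq:toofast} holds uniformly on a compact set $K\subset B$ of positive measure. Writing $x=\alpha+hu$, define
$$
\Theta_h(\alpha,a,u)=\big(x,\ p(x)/h,\ p'(x),\ldots,p^{(d)}(x)\big).
$$
This map is polynomial in $(h,\alpha,a,u)$, and $\Theta_0(\alpha,a,u)=(\alpha,a_1u,a_1,\ldots,a_d)$ is a diffeomorphism onto its image. We replace $K$ by a piece of positive measure contained in a small closed ball on which $a_1\ne0$. Then, for small $h$, the map $\Theta_h$ is injective on $K$ and its Jacobian is bounded away from zero. So the sets $\Theta_h(K)$ are uniformly bounded and their measures are bounded below. Consequently there is $\theta>0$ such that, for each small $h$, some section of $\Theta_h(K)$ with $x$ fixed has standard Gaussian measure greater than $\theta$ in $\K^{d+1}$.

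Fix such $h$ and $x$. Take $H=\Pol_d$ with the orthonormal basis
$$
h,\quad z-x,\quad\ldots,\quad(z-x)^d/d!,
$$
and take $U_j=\Pol_j$, so that $|W_{U_j}|\equiv h$. The last $d+1$ components of $\Theta_h$ are the coordinates of $p$ in this basis. We apply Lemma \ref{lem:avoid}, with $f_0=0$ and $t=\theta/((n+1)q)$, to all points of $Y_0,\ldots,Y_n$. The exceptional events have total probability at most $\theta$, so they miss the polynomial $p$ of some $(\alpha,a,u)\in K$ with $\alpha+hu=x$.

Elements of the unit ball of $H$ satisfy $|g(z)|,|g'(z)|\leq e^{|z-x|}$, and $K$ is compact. Hence the constant $A\geq1$ in Lemma \ref{lem:avoid} can be chosen independently of $h$. Lemma \ref{lem:order}, with $\tau=t/(4A)$, now gives $|F_p(x)-\alpha|\geq c\,h^P$ with $c$ independent of $h$. This contradicts the uniform convergence in \eqref{eq:toofast}.
\end{proof}

Without measurability we cannot use Lemma \ref{lem:avoid}. Instead, we move the zero away from the critical points by successive perturbations.

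\begin{lemma}[\bf One bad starting point]\label{lem:adversary}
Let $f\in\E$ have a simple zero $a\in\K$ and let $s>P$. Let $M$ be a subspace of finite codimension of $\K[z]$ containing a polynomial that does not vanish at $a$. Then there are $g\in M$, arbitrarily small in $\E$, and distinct points $\alpha,x\in\K$, arbitrarily close to $a$, such that:
\begin{itemize}
\item[(a)] $\alpha$ is a simple zero of $f+g$ and $|F_{f+g}(x)-\alpha|>|x-\alpha|^s$,
\item[(b)] some element of $M$, annihilated by the $n$ functionals used to compute $F_{f+g}(x)$, does not vanish at $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $H\subset M$ of dimension $n+1$, and $d$ with $H\subset\Pol_d$. Let $x\in\K$ be close to $a$ and not a critical point of $H$. If $v\in M$ and $v(a)\neq0$, then $f-f(x)v/v(x)$ is close to $f$. So we may assume that $x$ is a simple zero of $f$.

Since $x$ is not critical, $H$ has a basis $v_0,\ldots,v_n$ with $v_j^{(k)}(x)=\delta_{jk}$ for $0\leq j,k\leq n$. For $0<h\leq1$ we declare $hv_0,v_1,\ldots,v_n$ orthonormal, and we let $U_j$ be the span of $v_0,\ldots,v_j$. Then $\sigma_0(x)=h$, and $|W_{U_j}|\geq h/2$ on a neighbourhood of $x$ that does not depend on $h$. All the unit balls are contained in the one for $h=1$. Hence there is $A\geq1$, independent of $h$, that bounds $|g|$, $|g'|$ and $|f'+g'|$ on $D(x,2)$ whenever $\|g\|\leq1$. Fix $0<\varepsilon\leq1/(16Aq)$, also independent of $h$.

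We construct functions $f_i$ with zeros $a_i$, starting from $f_0=f$ and $a_0=x$. Given $f_i$, with $0\le i\leq n$, the first $i$ evaluations of the method on $f_i$ determine $H_i$, $\sigma_i$ and $Y_i$. Set $r_i=\varepsilon^{i+1}\sigma_i(a_i)$. If $r_i=0$ we keep $f_{i+1}=f_i$ and $a_{i+1}=a_i$. Otherwise, since $Y_i$ has at most $q$ points, the segment $[a_i-r_i,a_i+r_i]$ contains a point $a_{i+1}$ with $\dist(a_{i+1},Y_i)\geq r_i/(2q)$. We take a unit vector $g_i\in H_i$ with $|g_i(a_i)|=\sigma_i(a_i)$ and put
$$
f_{i+1}=f_i-\frac{f_i(a_{i+1})}{g_i(a_{i+1})}\,g_i .
$$
As long as $\|f_i-f\|\leq1$ and $|a_i-x|\leq1$, we have
$$
|f_i(a_{i+1})|\leq Ar_i,\qquad|g_i(a_{i+1})|\geq\sigma_i(a_i)/2,\qquad\sigma_{i+1}(a_{i+1})\leq\sigma_i(a_i)+Ar_i\leq2\sigma_i(a_i),
$$
the last one for $i<n$. Thus $\|f_{i+1}-f_i\|\leq2A\varepsilon^{i+1}$ and $r_{i+1}\leq2\varepsilon r_i$. Since $r_0=\varepsilon h$, it follows by induction that $\|f_i-f\|\leq4A\varepsilon\le1$ and $|a_i-x|\leq2\varepsilon h\le1$ at every step.

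Let $g=f_{n+1}-f$ and $\alpha=a_{n+1}$. Since $f_{n+1}-f_i\in H_i$, the objects $H_i$, $\sigma_i$ and $Y_i$ above are those of the run on $f+g$. Moreover, $|\alpha-a_{i+1}|\leq4\varepsilon r_i\leq r_i/(4q)$ and $\sigma_i(\alpha)\leq\sigma_i(a_i)+2Ar_i\leq2\sigma_i(a_i)$. Therefore,
$$
\dist(\alpha,Y_i)\geq\frac{r_i}{4q}\geq2\tau\sigma_i(\alpha),\qquad\text{where } \tau=\frac{\varepsilon^{n+1}}{16q}.
$$
As $x\in Y_0$, we get $0<|\alpha-x|\leq h$. For small $h$, Lemma \ref{lem:order} gives $\sigma_n(\alpha)>0$, which is (b), and
$$
|F_{f+g}(x)-\alpha|\geq c\,h^P>h^s\geq|x-\alpha|^s.
$$
If $\varepsilon$ was chosen small enough, $g$ is as small as required and the zero $\alpha$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem B(b) and (c)]
Let $f_0\in\E$ have a simple zero $\alpha_0\in\K$. Fix a complete translation-invariant metric on $\E$, a small $\eta>0$, and a small closed disc $\Delta_0$ centred at $\alpha_0$. Let $M_0=\K[z]$.

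For $k\geq1$ we apply Lemma \ref{lem:adversary} to $f_{k-1}$, $\alpha_{k-1}$, $M_{k-1}$ and $s=P+1/k$. We obtain $g_k\in M_{k-1}$ at distance less than $\eta2^{-k}$ from $0$, a simple zero $\alpha_k$ of $f_k:=f_{k-1}+g_k$ in the interior of $\Delta_{k-1}$, and a starting point $w_k$ such that
\begin{equation}\label{eq:bad}
0<|w_k-z|<1/k,\qquad|F_{f_k}(w_k)-z|>|w_k-z|^{P+1/k}
\end{equation}
for $z=\alpha_k$. Let $\Delta_k\subset\Delta_{k-1}$ be a closed disc centred at $\alpha_k$ on which \eqref{eq:bad} holds. Let $M_k$ consist of the elements of $M_{k-1}$ annihilated by the functionals used to compute $F_{f_k}(w_k)$. By Lemma \ref{lem:adversary}(b) the construction can be continued.

The functions $f_k$ converge to some $f\in\E$, and the points $\alpha_k$ converge to a zero $\alpha\in\bigcap_k\Delta_k$ of $f$. This zero is simple if $\eta$ and $\Delta_0$ are small. By continuity, the functionals used at stage $k$ annihilate $f-f_k=\sum_{j>k}g_j$. Hence $F_f(w_k)=F_{f_k}(w_k)$, and (b) follows from \eqref{eq:bad} with $z=\alpha$.

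To prove (c), consider a method for $f^{(m)}=0$ and apply it to $f=I^mg$. Every value of $f$ or of one of its derivatives is a functional of $g$, so we obtain a method for $g=0$ using $n$ evaluations. By (b), its order is at most $2^{n-1}$. This order is attained by applying the methods of \cite{KT74} to $f^{(m)}$ if $n\geq2$, and by $F_f(x)=x$ if $n=1$.
\end{proof}

\section{Proof of Theorem C}\label{section:C}

As in Section \ref{section:A}, it is enough to consider deterministic algorithms. The relevant critical points are now those of the polynomial vanishing at the nodes. We apply Corollary \ref{cor:avoid} with $m=1$, where $Z_{n,n+1}$ consists of $x_n$, $z_{n+1}$ and the zeros of the derivative of $\prod_{i=1}^{n+1}(z-z_i)$, and all other lists are empty. These $n+2$ points depend only on $y_1,\ldots,y_n$. Fix $f$, a zero $\alpha\in\K$ of $f'$, and $\tau$ as in the corollary. Implied constants may depend on $\alpha$ and $\tau$, and $O(n^j)$ stands for $O((n+2)^j)$.

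Define
$$
\omega_n(z)=\prod_{i=1}^n\frac{z-z_i}{\max\{1,|\alpha-z_i|\}},\qquad D_n=\log^+\frac1{|\alpha-z_n|},
$$
$$
E_n=-\log|\omega_n(\alpha)|=\sum_{i=1}^nD_i,\qquad e_n=\log^+\frac1{\max\{|\omega_n(\alpha)|,|\omega_n'(\alpha)|\}} .
$$
Notice that $0\leq e_n\leq E_n$.

\begin{lemma}\label{lem:nodes}
All these quantities are finite, and
\begin{equation}\label{eq:nodes}
\dist(\alpha,Z_{n,n+1})\geq\exp\big(-e_n-O(n^2)\big).
\end{equation}
In particular, $D_{n+1}\leq e_n+O(n^2)$.
\end{lemma}

\begin{proof}
The polynomials $\omega_n$ and $(z-\alpha)\omega_n$ belong to $\Pol_{n+1}$ and vanish at $z_1,\ldots,z_n$. Their derivatives at $\alpha$ are $\omega_n'(\alpha)$ and $\omega_n(\alpha)$. In each of their linear factors the moduli of the coefficients add up to at most $2+|\alpha|$, so their norms are at most $(n+1)!\,(2+|\alpha|)^{n+1}$. Hence $\sigma_{n,n+1}(\alpha)\geq\exp(-e_n-O(n^2))$, and Corollary \ref{cor:avoid} gives \eqref{eq:nodes}. Finally, $E_0=0$, and if $E_n$ is finite then \eqref{eq:nodes} shows that $z_{n+1}\neq\alpha$, so $E_{n+1}$ is finite.
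\end{proof}

The logarithmic derivative $\omega_n'(\alpha)/\omega_n(\alpha)=\sum_{i\le n}1/(\alpha-z_i)$ may be small through cancellation, but not when one node is much closer to $\alpha$ than the others. Set $S_n=1+\sum_{i\leq n}|\alpha-z_i|^{-1}$. We say that the index $n+1$ is a {\it leap} if $|\alpha-z_{n+1}|^{-1}\geq10S_n$.

\begin{lemma}[\bf Two steps after a leap]\label{lem:leap}
If $n+1$ is a leap, then
$$
e_{n+1}\leq E_n+O(1)\qquad\text{and}\qquad e_{n+2}\leq2E_n+O(n^2).
$$
\end{lemma}

\begin{proof}
Write $a=1/(\alpha-z_{n+1})$ and $b=1/(\alpha-z_{n+2})$. Let $\beta_1$ and $\beta_2$ be the first two elementary symmetric functions of the numbers $1/(\alpha-z_i)$, $i\leq n$. Then $|a|\geq10$, $|\beta_1|\leq|a|/10$ and $|\beta_2|\leq|a|^2/200$. The first inequality follows from
$$
|\omega_{n+1}'(\alpha)|=|a+\beta_1|\,|\omega_{n+1}(\alpha)|\geq\tfrac9{10}|\omega_n(\alpha)|.
$$

For the second one we use
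$$
\frac{\omega_{n+2}'(\alpha)}{\omega_{n+2}(\alpha)}=a+b+\beta_1,\qquad\frac{\omega_{n+2}''(\alpha)}{2\,\omega_{n+2}(\alpha)}=ab+(a+b)\beta_1+\beta_2 .
$$
If $|a+b|\geq|a|/2$, then $|\omega_{n+2}'(\alpha)|\geq\frac25|a|\,|\omega_{n+2}(\alpha)|=\frac25\exp(-E_n-D_{n+2})$. By Lemma \ref{lem:nodes},
\begin{equation}\label{eq:two}
e_{n+2}\leq E_n+e_{n+1}+O(n^2).
\end{equation}
If $|a+b|<|a|/2$, then $|b|>|a|/2>1$ and $|(a+b)\beta_1+\beta_2|\leq|ab|/2$. Therefore,
$$
|\omega_{n+2}''(\alpha)|\geq|ab|\,|\omega_{n+2}(\alpha)|=\exp(-E_n).
$$
The $n+1$ zeros of $\omega_{n+2}'$ belong to $Z_{n+1,n+2}$, so \eqref{eq:nodes} gives
$$
\left|\frac{\omega_{n+2}''(\alpha)}{\omega_{n+2}'(\alpha)}\right|\leq(n+1)\exp\big(e_{n+1}+O(n^2)\big).
$$
Thus \eqref{eq:two} holds in this case too. Together with the first inequality, it proves the second.
\end{proof}

\begin{proposition}\label{prop:potential}
Let $\Psi_n=e_n+\varphi E_n$ and let $k\geq1$. If $n+1$ is a leap and no index $j$ with $n+2\leq j\leq n+k$ is a leap, then
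$$
\Psi_{n+k}\leq\varphi^k\,\Psi_n+O\big((n+k)^3\big).
$$
\end{proposition}

\begin{proof}
We have $S_{n+1}\leq11\exp(D_{n+1})$, and $S_j\leq11S_{j-1}$ whenever $j$ is not a leap. So, for $1\leq j\leq k$,
$$
D_{n+j}\leq\log S_{n+j}\leq D_{n+1}+j\log11.
$$
Write $e=e_n$ and $E=E_n$. By Lemma \ref{lem:nodes}, $E_{n+k}\leq E+ke+O((n+k)^3)$. In the rest of the proof we omit error terms of this size, and we use $0\leq e\leq E$ and $\varphi^2=\varphi+1$.

If $k=1$, Lemma \ref{lem:leap} gives $\Psi_{n+1}\leq E+\varphi(E+e)=\varphi\Psi_n$. If $k=2$, it gives
$$
\Psi_{n+2}\leq2E+\varphi(E+2e)=\varphi^2\Psi_n-(\varphi-1)(E-e)\leq\varphi^2\Psi_n .
$$
If $k\geq3$ we only use $e_{n+k}\leq E_{n+k}$, which yields $\Psi_{n+k}\leq\varphi^2(E+ke)$. It remains to check that
$$
E+ke\leq\varphi^{k-2}e+\varphi^{k-1}E .
$$
Both sides are affine in $e\in[0,E]$. The inequality is clear for $e=0$. For $e=E$ it follows from $k+1\leq\varphi^k$, which holds for all $k\geq3$.
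\end{proof}

\begin{proof}[Proof of Theorem C]
Let $n_1+1<n_2+1<\cdots$ be the leaps. For $n\leq n_1$, or for all $n$ if there are no leaps, we have $S_n\leq11^n$ and hence $\Psi_n=O(n^2)$. For any other $n$, let $j$ be the largest index with $n_j<n$. By Proposition \ref{prop:potential},
$$
\varphi^{-n}\Psi_n\leq\varphi^{-n_j}\Psi_{n_j}+O(n^3\varphi^{-n}).
$$
We iterate this inequality down to $n_1$. Since $\sum_nn^3\varphi^{-n}$ converges, the sequence $\varphi^{-n}\Psi_n$ is bounded. Thus $e_n=O(\varphi^n)$. As $x_n\in Z_{n,n+1}$, the theorem follows from \eqref{eq:nodes}.
\end{proof}

\end{document}
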